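\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[centertags,leqno]{amsmath}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\qed}{\rule{2mm}{2mm}\par\vskip 10pt}
\newcommand{\proof}{{\em Proof. }}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\esssup}{\mathop{\rm ess\,sup}}
\newcommand{\essinf}{\mathop{\rm ess\,inf}}

\begin{document}

\begin{center}
{\Large\bf A sharp criterion for convergence to travelling waves\\[2pt]
in the Fisher--Kolmogorov equation\\[4pt]
with a continuous reaction term}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
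{\footnotesize {\sc Abstract.}
We study the bistable equation $u_t=u_{xx}+f(u)$ on the line when $f$ is only continuous, so that no uniqueness theorem is available. Every solution with front-like initial data is shown to approach the travelling wave profile $U$ uniformly, up to a sublinear drift. We then determine when the drift converges. Suppose that, near the invading state $0$, the function $f$ is one-sided Lipschitz with constant $c^2/4$, where $c$ is the wave speed. Then all such solutions converge to a single wave $U(x-ct+\zeta)$ if and only if an explicit integral at the invaded state $1$ is finite. If it is infinite, we find the exact order of the drift, which is logarithmic for a double zero of $f$. The constant $c^2/4$ is optimal. These results contain the convergence theorem of Dr\'abek and Tak\'a\v{c}, and the criterion applies to every bistable $f$ of class $C^1$ with $c>0$.\par}

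\vspace{0.3cm}
\noindent
{\bf Running head:} A sharp criterion for convergence to a travelling wave

\noindent
{\bf Keywords:} Fisher--Kolmogorov equation, continuous reaction function, travelling waves, drift of fronts, long-time behavior

\noindent
{\bf 2020 Mathematics Subject Classification:} Primary 35K57, 35B40; Secondary 35C07, 35Q92.

\section{Introduction}

The subject of this article is the behavior, for large times, of solutions of the Cauchy problem for the {\it Fisher--Kolmogorov equation},
\begin{equation}\label{e:FK}
\left\{
\begin{aligned}
 u_t-u_{xx}&=f(u) &&\mbox{for } (x,t)\in\RR\times(0,\infty),\\
 u(x,0)&=u_0(x) &&\mbox{for } x\in\RR .
\end{aligned}\right.
\end{equation}
The equation goes back to {\sc R.~A.\ Fisher} \cite{Fisher} and to {\sc A.\ Kolmogorov}, {\sc I.\ Petrovski}, and {\sc N.\ Piscounov} \cite{KPP}. The unknown is a gene frequency, so all solutions considered take values in $[0,1]$. We treat the bistable (heterozygote inferior) case of \cite{AW}, with no smoothness:
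\begin{itemize}
\item[{\bf (H1)}] $f\colon[0,1]\to\RR$ is continuous, $f(0)=f(s_0)=f(1)=0$ for some $s_0\in(0,1)$, $f<0$ on $(0,s_0)$, $f>0$ on $(s_0,1)$, and $\int_0^1 f(s)\dd s<0$.
\end{itemize}
There is then a unique {\it travelling wave\/} $U(x-ct)$ with $U(-\infty)=0$, $U(0)=s_0$, and $U(+\infty)=1$. Its speed $c$ is positive, so the state $0$ invades the state $1$. Measurable initial data $u_0\colon\RR\to[0,1]$ are called {\it front-like\/} if, in the sense of essential limits,
\[
 \limsup_{x\to-\infty}u_0(x)<s_0<\liminf_{x\to+\infty}u_0(x).
\]
The question is whether, for such data, there is a constant $\zeta\in\RR$ with
\begin{equation}\label{e:conv}
 \sup_{x\in\RR}|u(x,t)-U(x-ct+\zeta)|\longrightarrow0\quad\mbox{as } t\to\infty .
\end{equation}

{\sc P.~C.\ Fife} and {\sc J.~B.\ McLeod} \cite{FM} proved \eqref{e:conv} for $f\in C^1$ with $f'(0)<0$ and $f'(1)<0$. {\sc P.\ Dr\'abek} and {\sc P.\ Tak\'a\v{c}} \cite{DT} proved it for non-Lipschitzian $f$ under four hypotheses besides {\bf (H1)}: $f$ is H\"older continuous; $f$ is one-sided Lipschitz; $U$ attains $0$ and $1$ at finite points; and $f$ obeys a secant condition. The secant condition makes $f$ decreasing near $0$ and gives $f(s)\ge\mu(1-s)$ near $1$, with $\mu>0$. {\sc T.\ Giletti} and {\sc H.-Y.\ Kim} \cite{GK} treated monotone data and reaction functions that jump at the stable zeros and are Lipschitz elsewhere. In all these works both stable states attract at least exponentially. {\sc P.\ Pol\'a\v{c}ik} \cite{Pol1,Pol2} removed the nondegeneracy for $f\in C^1$, with $\zeta$ replaced by a function $\zeta(t)=o(t)$. We know of no earlier criterion for the convergence of this function when $f'(1)=0$.

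Our first result extends Pol\'a\v{c}ik's conclusion in the bistable case to all continuous $f$. It holds for {\it every\/} mild solution; uniqueness is not assumed.

\begin{theorem}\label{thm:A}
{\rm (Convergence to the profile.)} Let $f$ satisfy {\bf (H1)} and let $u$ be a solution of \eqref{e:FK} with front-like initial data. Then $\xi(t)=\min\{x: u(x,t)=s_0\}$ is well defined for large $t$, and
\[
 \sup_{x\in\RR}|u(x,t)-U(x-\xi(t))|\longrightarrow0\quad\mbox{as } t\to\infty .
\]
Moreover, for every $\eps>0$ there is $t_\eps$ such that
\begin{equation}\label{e:speed}
 |\xi(t+\tau)-\xi(t)-c\tau|\le\eps(1+\tau)\quad\mbox{for } t\ge t_\eps,\ \tau\ge0 .
\end{equation}
\end{theorem}

Thus \eqref{e:conv} holds exactly when the {\it drift\/} $\xi(t)-ct$ has a finite limit. To decide this we use one hypothesis at the invading state:
\begin{itemize}
\item[{\bf (H2)}] There is $s_1\in(0,s_0)$ such that $f(s')-f(s)\le\frac{c^2}{4}(s'-s)$ for $0\le s<s'\le s_1$.
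\end{itemize}
It holds if $f$ is nonincreasing near $0$, as in \cite{DT}. It also holds whenever $f$ is $C^1$ near $0$, because then $f'(0)\le0$. At the invaded state we assume nothing beyond {\bf (H1)}.

Define a weight $\rho$ on $(0,1]$ by $\rho(1)=0$ and
\[
 \rho(U(z))=\ee^{cz}\,U'(z)^2\quad\mbox{whenever } 0<U(z)<1 .
\]
Fix $s_2\in(s_0,1)$. Let $\theta$ solve $\theta'=f(\theta)$, $\theta(0)=s_2$, continued by $1$ if it reaches $1$, and put
\[
 \beta(t)=\max\Bigl\{\theta(t),\ \essinf_{x>t}u_0(x)\Bigr\}.
\]
The following is our main result.

\begin{theorem}\label{thm:B}
{\rm (Convergence to a single travelling wave.)} Let $f$ satisfy {\bf (H1)} and {\bf (H2)}. Then \eqref{e:conv} holds for all solutions with front-like initial data if and only if
\begin{equation}\label{e:crit}
 \int_{s_2}^1\frac{\rho(s)}{f(s)}\dd s<\infty .
\end{equation}
More precisely, for each such solution there are $C,\kappa>0$ with the following properties.
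\begin{itemize}
\item[{\rm (a)}] The drift $\xi(t)-ct$ has a limit in $(-\infty,+\infty]$.
\item[{\rm (b)}] $\xi(t)-ct\le C+C\int_0^t\rho(\beta(s))\dd s$ for large $t$.
\item[{\rm (c)}] If $\esssup u_0<1$, then $\xi(t)-ct\ge\kappa\int_0^t\rho(\theta(s))\dd s-C$ for large $t$.
\end{itemize}
\end{theorem}

The secant condition of \cite{DT} implies {\bf (H2)} and \eqref{e:crit}, so the other three hypotheses of \cite{DT} can be dropped. If $f(s)$ is comparable to $(1-s)^m$ near $1$, then \eqref{e:crit} means $m<2$. For data with $\esssup u_0<1$, the drift has exact order $\ln t$ if $m=2$ and $t^{(m-2)/(m-1)}$ if $m>2$ (Example~\ref{ex:power}). In particular, \eqref{e:conv} fails even for some polynomials satisfying {\bf (H1)}.

Hypothesis {\bf (H2)} cannot be omitted, and its constant cannot be increased.

\begin{theorem}\label{thm:C}
{\rm (Sharpness.)} For every $\Lambda>1/4$ there is a Lipschitz function $f$ that satisfies {\bf (H1)} and \eqref{e:crit}, has Lipschitz constant at most $\Lambda c^2$ near $0$, and admits a solution with front-like initial data for which $\liminf_{t\to\infty}(\xi(t)-ct)=-\infty$.
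\end{theorem}

For reaction functions that violate {\bf (H2)} we have Theorem~\ref{thm:A}, but no criterion for \eqref{e:conv}.

The proofs use only comparison with strict sub- and supersolutions, which remains valid without uniqueness. Several ideas are borrowed. Squeezing a solution between two moving profiles is due to \cite{FM} and {\sc X.\ Chen} \cite{Chen}. The spreading argument follows \cite{AW}, and the weight $\ee^{-cz/2}$ is that of {\sc D.~H.\ Sattinger} \cite{Sat}. The function $g$ in \S\ref{ss:rho} is the optimal trial function of {\sc R.~D.\ Benguria} and {\sc M.~C.\ Depassier} \cite{BD}.

Section~\ref{s:waves} analyzes the wave and its perturbations in the phase plane. Section~\ref{s:IVP} contains the comparison principles and the sub- and supersolutions; one of these is built from the Hardy--Littlewood maximal function and replaces all regularity of $f$ near $1$. The three theorems are proved in Section~\ref{s:long}.

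\section{Analysis of Travelling Waves}\label{s:waves}

Hypothesis {\bf (H1)} is assumed from now on. We write $M=\max|f|$. The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line.

\subsection{Trajectories in the Phase Plane}

We quote \cite[Proposition 2.3]{DT}. There is exactly one $c\in\RR$ for which
\[
 U''+cU'+f(U)=0,\qquad U(-\infty)=0,\quad U(+\infty)=1
\]
has a $C^2$-solution. It satisfies $c>0$, and $U$ is unique if $U(0)=s_0$. There are $-\infty\le z_0<0<z_1\le\infty$ such that $U'>0$ on $(z_0,z_1)$, $U=0$ on $(-\infty,z_0]$, and $U=1$ on $[z_1,\infty)$. The function $P=U'\circ U^{-1}$ is positive on $(0,1)$ and extends continuously by $P(0)=P(1)=0$.

Let $\sigma$ be a step function. A {\it trajectory with speed\/} $\sigma$ is a positive solution of
\[
 p'(s)=-f(s)/p(s)-\sigma(s)
\]
on a subinterval of $[0,1]$. Thus $P$ is a trajectory with speed $c$. The {\it profile\/} of $p$ is the function $W$ with $W'=p(W)$ and $W(0)=s_0$. It satisfies
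\begin{equation}\label{e:N}
 \NN_\gamma[W]:=W''+\gamma W'+f(W)=(\gamma-\sigma(W))\,W' .
\end{equation}

If $p,\tilde p$ are trajectories with speeds $\sigma,\tilde\sigma$, then $d=p-\tilde p$ solves
\begin{equation}\label{e:diff}
 d'=\frac{f}{p\tilde p}\,d-(\sigma-\tilde\sigma).
\end{equation}
By {\bf (H1)}, the factor $\omega(s)=\exp\bigl(-\int_{s_0}^s f/(p\tilde p)\bigr)$ lies in $(0,1]$. For any $s_*$ in the common domain we obtain
\begin{gather}
 d(s_0)=\omega(s_*)\,d(s_*)+\int_{s_0}^{s_*}(\sigma-\tilde\sigma)\,\omega\dd s,\label{e:duh}\\
 |d(s)|\le|d(s_*)|+\sup|\sigma-\tilde\sigma|\quad\mbox{for $s$ between $s_*$ and $s_0$}.\label{e:contr}
\end{gather}
For $\tilde p=P$ these formulas extend to $s_*=0$ and $s_*=1$ by taking limits.

A trajectory started at $s_*\ne s_0$ and continued towards $s_0$ cannot vanish before $s_0$, because $|f|/p$ dominates $\sigma$ when $p$ is small. By \eqref{e:contr}, it is positive also at $s_0$ if $|p(s_*)-P(s_*)|+\sup|\sigma-c|$ is small.

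\subsection{Profiles with Faster and Slower Tails}

Inequalities for $\NN_\gamma$ are understood in the sense of distributions.

\begin{lemma}\label{lem:W}
There are $0<s_-<s_0<s_+<1$ with the following property. For every sufficiently small $\eta\in(0,c/20)$ there are nondecreasing Lipschitz functions $W^\pm\colon\RR\to[0,1]$ and constants $a\in(0,s_0)$, $b\in(s_0,1)$, $\ell,\eps>0$ such that:
\begin{itemize}
\item[{\rm (i)}] $W^\pm(z)=s_0$ exactly for $z=0$. Further, $W^+=a$ and $W^-=0$ on $(-\infty,-\ell]$, while $W^+=1$ and $W^-=b$ on $[\ell,\infty)$.
\item[{\rm (ii)}] $\NN_{c-\eta}[W^+]\le-\eps$ on $\{W^+<1\}$, and $\NN_{c+\eta}[W^-]\ge\eps$ on $\{W^->0\}$.
\item[{\rm (iii)}] Outside the sets $\{s_-\le W^\pm\le s_+\}$, the inequalities in {\rm (ii)} hold also with the speeds $c+9\eta$ for $W^+$ and $c-9\eta$ for $W^-$.
\item[{\rm (iv)}] $W^\pm\to U$ uniformly as $\eta\to0$.
\end{itemize}
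\end{lemma}

\proof
Fix an interval $J=[s_0-r,s_0+r]\subset(0,1)$. There is $\omega_0>0$ such that $\omega\ge\omega_0$ on $J$ whenever $\tilde p=P$ and $p\ge P/2$ on $J$. Choose $s_-=1-s_+<\omega_0r/40$ with $J\subset(s_-,s_+)$.

Let $\sigma=c-\eta/2$ on $[s_-,s_+]$ and $\sigma=c+10\eta$ elsewhere. Choose $0<s_*<\min\{\eta,s_-\}$ with $P(s_*)\le\omega_0r\eta/8$, and then $0<\nu\le\min\{s_*,\omega_0r\eta/8\}$. Let $p$ be the trajectory with $p(s_*)=\nu$ on $[s_*,s_0)$, and the trajectory with $p(1)=\nu$ on $(s_0,1]$. Then $|p-P|\le C\eta$ by \eqref{e:contr}, and \eqref{e:duh} gives
\[
 p(s_0-)-P(s_0)\ge-\tfrac18\omega_0r\eta+\tfrac12\omega_0r\eta-10\eta s_->0,
\]
and likewise $p(s_0+)-P(s_0)<0$. Hence the profile $W^+$ of $p$ has a concave corner at $0$.

Extend $W^+$ by $1$ to the right. To the left of the point $z_*$ where $W^+=s_*$, put
\[
 W^+(z)=s_*-\tfrac{\nu}{2}+\tfrac{\nu}{2}\bigl((1+z-z_*)^+\bigr)^2 .
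\]
This junction is $C^1$. On the cap both derivatives are at most $\nu$, so (ii) and (iii) hold there if $(1+2c)\nu<\min_{[s_*/2,s_*]}|f|$. On the remaining part they follow from \eqref{e:N}, since $\inf p>0$. Property (iv) follows from $|p-P|\le C\eta$ and monotonicity.

For $W^-$ take $\sigma=c+\eta/2$ on $[s_-,s_+]$ and $\sigma=c-10\eta$ elsewhere. Start the two trajectories at $0$ and at a level close to $1$. The same computation gives a convex corner at $0$, and the cap is now placed at the upper end.
\qed

\subsection{The Weight $\rho$}\label{ss:rho}

Put $g(s)=P(s)\exp(cU^{-1}(s))$. Then $\rho=gP$, and
\[
 g'/g=-f/P^2,\qquad \rho'=-g\,(2f/P+c).
\]
On $[s_0,1)$ the functions $P$, $g$, $\rho$ are decreasing and $(\rho^2)'$ is bounded. Since $\rho(1-)=0$, we get
\begin{equation}\label{e:holder}
 |\rho(s)-\rho(s')|\le C|s-s'|^{1/2}\quad\mbox{for } s,s'\in[s_0,1].
\end{equation}

The next lemma explains \eqref{e:crit}. If the state ahead of the front is $b$ instead of $1$, the speed increases by an amount of order $\rho(b)$; and this state spends the time $\mathrm{d}b/f(b)$ near the level $b$.

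\begin{lemma}\label{lem:rho}
Fix $s_1\in(0,s_0)$. Let $1-b\ge0$, $\eps>0$, and $|\gamma-c|$ be sufficiently small. Then the trajectory $p$ with speed $\gamma$ and $p(b)=\eps$ exists on $[s_1,b]$, and
\begin{gather}
 \int_{s_0}^b\frac{\mathrm{d}s}{p(s)}\le C\ln\frac1\eps,\qquad
 \max_{[s_1,s_0]}|p-P|\le C\bigl(|\gamma-c|+\rho(b)+\eps\bigr),\label{e:len}\\
 p(s_1)-P(s_1)=K(\gamma-c)-\Delta,\quad \kappa\le K\le C,\quad \kappa\rho(b)-C\eps\le\Delta\le C\rho(b).\label{e:mis}
\end{gather}
Here $C$ and $\kappa$ do not depend on $b,\eps,\gamma$.
\end{lemma}

\proof
On $[s_0,b]$ we have $p(s)\ge\eps+\gamma(b-s)$, which gives the first estimate. Let $\tilde p$ be the trajectory with speed $c$ and $\tilde p(b)=\eps$, and let $d=P-\tilde p$. We claim that
\begin{equation}\label{e:d0}
 \kappa\rho(b)-C\eps\le d(s_0)\le C\rho(b).
\end{equation}
If $\eps\ge P(b)$, then $-\eps\le d(s_0)\le0$ and $\rho(b)\le g(s_0)\eps$, so \eqref{e:d0} holds. Otherwise $d$ is positive and increasing on $[s_0,b]$. Since $P$ decreases there,
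\[
 0\le\int_{s_0}^b\Bigl(\frac{f}{P\tilde p}-\frac{f}{P^2}\Bigr)\dd s=\int_{s_0}^b\frac{d'}{P}\dd s\le\frac{d(b)}{P(b)}\le1 .
\]
By \eqref{e:duh}, $d(s_0)$ is therefore $(P(b)-\eps)g(b)/g(s_0)$ times a factor in $[\ee^{-1},1]$. This proves \eqref{e:d0}.

Again by \eqref{e:duh}, $p(s_0)-\tilde p(s_0)$ is $\gamma-c$ times a factor in $[0,1]$. So $p$ and $\tilde p$ are close to $P$ at $s_0$, and they continue to $[s_1,s_0]$ with values at least $P/2$. On this interval \eqref{e:diff} has bounded coefficients. Integrating it for $P-\tilde p$ and for $p-\tilde p$ gives \eqref{e:mis} and the second estimate in \eqref{e:len}.
\qed

\begin{example}\label{ex:power}
\rm
If $f(s)\ge\mu(1-s)$ near $1$ with $\mu>0$, then \eqref{e:crit} holds by \eqref{e:holder}.

Suppose instead that $\int_{s_0}^1 f(s)(1-s)^{-2}\dd s<\infty$. Since $P(s)\ge c(1-s)$ on $[s_0,1]$, we get $g(1-)>0$ and $P(s)=\int_s^1(c+f/P)\le C(1-s)$. Thus $\rho(s)$ is comparable to $1-s$, and \eqref{e:crit} reads
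\[
 \int_{s_2}^1\frac{1-s}{f(s)}\dd s<\infty .
\]

These two cases cover all $f$ comparable to $(1-s)^m$ near $1$, and show that \eqref{e:crit} means $m<2$. For $m>1$ the difference $1-\theta(t)$ has order $t^{-1/(m-1)}$. Parts (b) and (c) of Theorem~\ref{thm:B} then give the orders of the drift stated in the Introduction. For instance, $f(s)=s(s-s_0)(1-s)^2$ with $2/5<s_0<1$ has a logarithmic drift.
\end{example}

\section{Solutions of the Initial Value Problem}\label{s:IVP}

\subsection{Mild Solutions}\label{ss:mild}

Let $G(t)$ be the heat semigroup. A {\it solution\/} of \eqref{e:FK} is a measurable function $u\colon\RR\times(0,\infty)\to[0,1]$ with
\[
 u(t)=G(t)u_0+\int_0^tG(t-s)f(u(s))\dd s .
\]
Clearly $|u(t)-G(t)u_0|\le Mt$. For each $q<\infty$, the interior estimates of \cite[Chapter IV]{LSU} show that $u\in W^{2,1}_{q,\mathrm{loc}}$, with uniform bounds on unit squares in $\RR\times[1/2,\infty)$. In particular, $u$ is continuous for $t>0$ and $u_x$ is bounded for $t\ge1$. Every sequence of translates $u(x+x_n,t+t_n)$ with $t_n\ge1$ has a subsequence that converges locally uniformly to a solution. The same estimates give the existence of a solution: approximate $f$ uniformly by Lipschitz functions vanishing at $0$ and $1$.

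\subsection{Strict Sub- and Supersolutions}

A continuous function $B$ is a {\it strict supersolution\/} on an open set if it takes values in $[0,1]$ there and $B_t-B_{xx}-f(B)\ge\eps$ in distributions, for some constant $\eps>0$. Concave corners in $x$ are thus allowed. {\it Strict subsolutions\/} are defined symmetrically. For $B=W(x-\gamma t)$ the expression above equals $-\NN_\gamma[W]$.

\begin{lemma}\label{lem:comp}
{\rm (Comparison.)} Let $Q=\{(x,t): t_0<t<t_1,\ x-\gamma t\in J\}$, where $J$ is $\RR$ or an open half-line. Let $B$ be continuous on $\overline Q$ and a strict supersolution on $Q\cap\{B<u\}$. If $u\le B$ on the parabolic boundary of $Q$ (almost everywhere if $t_0=0$), then $u\le B$ in $Q$. The symmetric statement holds for strict subsolutions.
\end{lemma}

\proof
A continuous function that is bounded above, subcaloric where it is positive, and nonpositive on the parabolic boundary is nonpositive in $Q$. Put $w=u-B$. On $\{w>0\}$ we have
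\[
 w_t-w_{xx}\le f(u)-f(B)-\eps\le2M,
\]
so $w\le2M(t-t_0)$. Choose $\tau>0$ such that $|f(s)-f(s')|\le\eps$ when $|s-s'|\le2M\tau$. For $t\le t_0+\tau$ the function $w$ is then subcaloric on $\{w>0\}$, whence $w\le0$. Repeat this finitely many times.
\qed

\begin{lemma}\label{lem:smp}
{\rm (Strong maximum principle.)} Let $v$ be a solution with $v\le U(x-ct)$ everywhere, or with $v\ge U(x-ct)$ everywhere. Suppose that equality holds at a point $(x_1,t_1)$ with $t_1>0$ and $z_0<x_1-ct_1<z_1$. Then equality holds whenever $0<t\le t_1$ and $z_0<x-ct<z_1$.
\end{lemma}

\proof
Near any point of equality in the strip $z_0<x-ct<z_1$, write $v=U(x-ct+\psi)$. Then $\psi\in W^{2,1}_q$ has one sign, and the equations for $v$ and $U$ give
\[
 \psi_t=\psi_{xx}+\frac{U''}{U'}(x-ct+\psi)\,(2+\psi_x)\,\psi_x .
\]
This is a linear equation with a bounded drift coefficient. By the Harnack inequality \cite{AS}, $\psi$ vanishes in a backward neighborhood of the point. The set of equality is also closed, and the claim follows by connectedness.
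\qed

\begin{lemma}\label{lem:decay}
{\rm (Decay.)} Given $0<a\le a_0<s_0$ and $R>0$, there are $T,R'>0$ such that, for every solution and all $x_0,t_0$,
\[
 u(\cdot,t_0)\le a_0 \mbox{ on } [x_0-R',x_0+R']\ \Longrightarrow\ u(\cdot,t_0+T)\le a \mbox{ on } [x_0-R,x_0+R].
\]
The symmetric statement holds for levels in $(s_0,1)$.
\end{lemma}

\proof
Take $x_0=t_0=0$. Let $2\mu$ be the minimum of $|f|$ on $[a/2,(a_0+s_0)/2]$, and $T=(a_0-a/2)/\mu$. For $0\le t\le T$ put $B=a_0-\mu t+\delta\ee^{Kt}\cosh x$. Where the last term is at most $(s_0-a_0)/2$, we have $-f(B)\ge2\mu$. Elsewhere that term dominates $f$, if $(K-1)(s_0-a_0)/2=M+2\mu$. Thus $B$ is a strict supersolution on $\{B<1\}$. Choose $\delta$ with $\delta\ee^{KT}\cosh R\le a/2$, then $R'$ with $\delta\cosh R'\ge1$, and apply Lemma~\ref{lem:comp}.
\qed

\begin{lemma}\label{lem:spread}
{\rm (Spreading.)} Let $\eta,a,\ell$ be as in Lemma~\ref{lem:W}, and $\gamma=c-\eta$.
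\begin{itemize}
\item[{\rm (a)}] If $u(\cdot,t_0)\le a$ on $[x_0-2\ell,x_0+2\ell]$, then $u(x,t)\le a$ for $|x-x_0|\le\gamma(t-t_0)$.
\item[{\rm (b)}] If $u(x_0+c(t-t_0),t)\le a$ for $t_0\le t\le t_1$, then
\[
 u(x,t_1)\le a\quad\mbox{for}\quad x_0+2\ell-\gamma(t_1-t_0)\le x\le x_0+c(t_1-t_0).
\]
\end{itemize}
\end{lemma}

\proof
For (a), compare $u$ with $W^+(|x-x_0|-\ell-\gamma(t-t_0))$, which is constant near $x=x_0$ for $t>t_0$. For (b), compare $u$ with $W^+(x_0+\ell-\gamma(t-t_0)-x)$ in the region $x<x_0+c(t-t_0)$.
\qed

\subsection{Absorption by the Invaded State}

On a half-line, a solution approaches $1$ about as fast as $\theta$ does. The point of the next lemma is that its constant does not depend on $f$.

\begin{lemma}\label{lem:abs}
There is an absolute constant $A\ge1$ with the following property. Let $s_2<b<1$ and $T=\int_{s_2}^b\mathrm{d}s/f(s)$. If $u\ge s_2$ on $[x_0,\infty)\times[t_1-AT,t_1]$, then
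\[
 u(x,t_1)\ge b-\ee^{-(x-x_0)/\sqrt T}\quad\mbox{for } x\ge x_0 .
\]
\end{lemma}

\proof
Take $x_0=0$. The function $w=1-u$ solves $w_t-w_{xx}+h(w)=0$, where $h(r)=f(1-r)$. We construct a strict supersolution of this equation with values in $[r_*,r_0]=[1-b,1-s_2]$.

Let $H(r)=\int_{r_*}^rh$ and $H_0=H(r_0)$. On $[0,H_0]$ define $\chi=1/(h\circ H^{-1})$. Then $\mathrm{d}r=\chi(y)\dd y$ for $y=H(r)$, and $\int_0^{H_0}\chi^2=T$. For $0\le E\le y\le H_0$ put
\[
 m(E,y)=\sup\Bigl\{\frac1{|I|}\int_I\chi:\ I \mbox{ an interval with } |I|>0,\ [E,y]\subset I\subset[0,H_0]\Bigr\}.
\]
This function is continuous and positive. It is nondecreasing in $E$ and nonincreasing in $y$, and $m(E,E)\ge\chi(E)$. The Hardy--Littlewood maximal theorem in $L^2$ \cite[Chapter I]{Stein} gives an absolute constant $A\ge1$ with
\begin{equation}\label{e:HL}
 40\int_0^{H_0}m(E,E)^2\dd E\le AT .
\end{equation}

{\it Step 1: a family of profiles.} For $E\le H(r)$ define
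\[
 S(r,E)=\frac14\int_E^{H(r)}\frac{\chi(y)}{m(E,y)}\dd y,\qquad p(r,E)^2=2\bigl(H(r)-E-S(r,E)\bigr).
\]
Let $D=H(r)-E$. If $2^{-k-1}D<y-E\le2^{-k}D$, then $m(E,y)$ is at least the mean of $\chi$ over $[E,E+2^{-k}D]$. So this shell contributes at most $2^{-k}D$ to the integral, and $S\le D/2$. Moreover, $S$ is nonincreasing in $E$. Hence
\begin{equation}\label{e:p}
 H(r)-E\le p(r,E)^2\le2(H(r)-E),\qquad p(r,\tilde E)^2\le p(r,E)^2+2(E-\tilde E)
\end{equation}
for $\tilde E<E$.

Put $X(r,E)=\int_r^{r_0}\mathrm{d}r'/p(r',E)$, which is finite down to $r=H^{-1}(E)$. Let $B(\cdot,E)$ be the inverse of $X(\cdot,E)$, continued to the right by the constant $H^{-1}(E)$. Then $B$ is continuous, it is $C^{1,1}$ in $x$, and $B(0,E)=r_0$. On its decreasing part,
\begin{equation}\label{e:Bxx}
 B_{xx}=h(B)-\frac1{4m},\qquad\mbox{where } m=m(E,H(B)).
\end{equation}

{\it Step 2: dependence on $E$.} Let $\tilde E<E<H(r)$ and $m=m(E,H(r))$. We have $\int_E^y\chi\le m\,(y-E)$ for $y\ge H(r)$. Thus \eqref{e:p} and an integration by parts give
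\begin{equation}\label{e:X}
 \frac{X(r,E)-X(r,\tilde E)}{E-\tilde E}\le\int_r^{r_0}\frac{\mathrm{d}r'}{p(r',E)^3}
 \le\int_{H(r)}^{H_0}\frac{\chi(y)\dd y}{(y-E)^{3/2}}\le\frac{3m}{(H(r)-E)^{1/2}} .
\end{equation}

{\it Step 3: the supersolution.} Let $E(t)$ decrease from $H_0$ to $0$ according to
\[
 E'=-\frac{1}{40\,m(E,E)^2},
\]
arriving at $0$ at time $t_1$. By \eqref{e:HL} this takes time at most $AT$. Consider the lower right Dini derivative of $t\mapsto B(x,E(t))$. On the decreasing part, by \eqref{e:p} and \eqref{e:X}, it is at least
\[
 -3\sqrt2\,m\,|E'|\ge-\frac1{8m},
\]
because $m\le m(E,E)$. On the constant part it is at least $\chi(E)E'\ge-h(B)/40$. These lower bounds are bounded functions and $B$ is continuous, so they hold for $B_t$ in distributions. With \eqref{e:Bxx} we obtain
\[
 B_t-B_{xx}+h(B)\ge\tfrac18\min_{[r_*,r_0]}h>0 .
\]
Initially $B\equiv r_0\ge w$, and $B=r_0\ge w$ at $x=0$. Lemma~\ref{lem:comp} yields $w(x,t_1)\le B(x,0)$.

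Finally, $p(r,0)^2\ge H(r)\ge(r-r_*)^2/T$ by the Cauchy--Schwarz inequality. Hence $B(x,0)\le r_*+\ee^{-x/\sqrt T}$.
\qed

\subsection{Sub- and Supersolutions behind the Front}

This is the only place where {\bf (H2)} is used. Put
\[
 \bar z=U^{-1}(s_1)<0,\qquad \varphi(y)=\ee^{-cy/2}\,\frac{|y|}{1+|y|}\quad\mbox{for } y\le0 .
\]
Note that $\varphi(0)=0$, $\varphi'(0)=-1$, and $\varphi'<0$.

\begin{lemma}\label{lem:tail}
Assume {\bf (H2)}. There is $\kappa_0>0$ such that the following holds for all large $T$. Let $q(t)\ge T^{-4}$ be a $C^1$-function with $|q'|\le q\,(\ln T)^{-4}$, and let $y=x-x_0-\gamma t$. Then, in the region $y<0$:
\begin{itemize}
\item[{\rm (a)}] if $\gamma\ge c$, then $U(\bar z+y)-q(t)\varphi(y)$ is a strict subsolution where it is positive;
\item[{\rm (b)}] if $c-(\ln T)^{-4}\le\gamma\le c+\kappa_0\inf q$, then $\min\{s_1,\,U(\bar z+y)+q(t)\varphi(y)\}$ is a strict supersolution.
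\end{itemize}
\end{lemma}

\proof
We have $\varphi''+c\varphi'+\frac{c^2}{4}\varphi=-2\Gamma$, where $\Gamma=\ee^{-cy/2}(1+|y|)^{-3}$ has a positive infimum. Let $B=U\pm q\varphi$. We need only consider points where $0\le B\le s_1$, because the constant $s_1$ is a strict supersolution. At such points $q\varphi\le1$, so $|y|\le C\ln T$ and $\varphi+|\varphi'|\le C(\ln T)^3\,\Gamma$. By {\bf (H2)},
\[
 \pm\bigl(B_t-B_{xx}-f(B)\bigr)\ge2q\Gamma+q'\varphi\mp(\gamma-c)U'+(\gamma-c)\,q|\varphi'| .
\]
For large $T$ we have $|q'\varphi|\le q\Gamma/4$. In case (a) the last two terms are nonnegative. In case (b) their sum is at least $-q\Gamma/2$, if $\kappa_0=\inf\Gamma/(2\max U')$ and $T$ is large. So the right-hand side is at least $q\Gamma\ge T^{-4}\inf\Gamma$.
\qed

\section{Long-Time Asymptotic Behavior of Solutions}\label{s:long}

From now on $u$ is a solution with front-like initial data. Constants may depend on $u$.

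\subsection{Convergence to the Profile}

For small $\eta$ let $W^\pm$ be as in Lemma~\ref{lem:W}, and put
\[
 X^+(t)=\sup\{X: u(\cdot,t)\le W^+(\cdot-X)\},\qquad X^-(t)=\inf\{X: u(\cdot,t)\ge W^-(\cdot-X)\}.
\]
By Lemmas~\ref{lem:decay} and~\ref{lem:comp}, these numbers are finite for all $t$ beyond some $t_0(\eta)\ge1$. Moreover,
\begin{equation}\label{e:Xpm}
 X^+(t+\tau)\ge X^+(t)+(c-\eta)\tau,\qquad X^-(t+\tau)\le X^-(t)+(c+\eta)\tau\qquad(\tau\ge0).
\end{equation}
The set $\{x:u(x,t)=s_0\}$ is nonempty and lies in $[X^+(t),X^-(t)]$. The width $D(t)=X^-(t)-X^+(t)\ge0$ grows at most at the rate $2\eta$.

Fix $N\ge2$. Call a time $t\ge t_0(\eta)$ a {\it contact time for\/} $W^\pm$ if
\[
 \pm\bigl(X^\pm(t+2N)-X^\pm(t)-2Nc\bigr)<8N\eta .
\]
If $t$ fails to be a contact time for at least one of the two profiles, then \eqref{e:Xpm} gives
\begin{equation}\label{e:gain}
 D(t+2N)\le D(t)-6N\eta .
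\end{equation}

\begin{lemma}\label{lem:contact}
Let $\eta_n\to0$ and let $t_n$ be a contact time for $W^\pm$ with $\eta=\eta_n$, the sign being fixed. Then $u(x+X^\pm(t_n),t+t_n)\to U(x-ct)$ locally uniformly in $\{z_0<x-ct<z_1,\ 0<t\le N\}$.
\end{lemma}

\proof
We treat the upper sign; the other is symmetric. Denote the translates by $u_n$. They satisfy $u_n\le W^+(x-(c-\eta_n)t)$, so any limit $v$ satisfies $v\le U(x-ct)$. For $N\le t\le2N$ put
\[
 B_n(x,t)=W^+\bigl(x-(c-\eta_n)N-(c+9\eta_n)(t-N)\bigr).
\]
Then $u_n\le B_n$ at $t=N$. Suppose that $u_n\le B_n$ wherever $s_-\le B_n\le s_+$. Lemmas~\ref{lem:W}(iii) and~\ref{lem:comp} would give $u_n\le B_n$ at $t=2N$, and $t_n$ would not be a contact time. So $u_n>B_n\in[s_-,s_+]$ at some point with $N\le t\le2N$. These points are bounded by Lemma~\ref{lem:W}(iv). At a limit point we have $v=U(x-ct)\in[s_-,s_+]$, and Lemma~\ref{lem:smp} applies.
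\qed

{\it Proof of Theorem~\ref{thm:A}.}
Fix one admissible value of $\eta$ in Lemma~\ref{lem:W}, and let $a_1,\ell_1$ be the corresponding constants $a,\ell$.

{\it Step 1: the level set $\{u(\cdot,t)=s_0\}$ has bounded diameter.}
Choose $N$ with $c(N-1)\ge6\ell_1$, and $z_*$ with $U(z_*)=a_1/2$. By Lemma~\ref{lem:contact} we can fix $\eta$ so small that, at every contact time $t$ for $W^-$,
\[
 u(X^-(t)+z_*+c\tau,\,t+\tau)\le a_1\quad\mbox{for } 1\le\tau\le N .
\]
Let $a,\ell$ belong to this $\eta$, and let $t$ be such a contact time.

By Lemma~\ref{lem:spread}(b), $u(\cdot,t+N)\le a_1$ on an interval of length $4\ell_1$ whose center $x_1$ satisfies $|x_1-X^-(t)|\le C$. This interval expands by Lemma~\ref{lem:spread}(a). Lemma~\ref{lem:decay} then gives $T_0\ge1$, independent of $t$, such that $u(\cdot,t+T_0)\le a$ on $[x_1-2\ell,x_1+2\ell]$. By Lemma~\ref{lem:spread}(a) once more,
\[
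 u(x,t+T_0+\tau)\le a\quad\mbox{for } |x-x_1|\le(c-\eta)\tau .
\]
Also $u\le a$ for $x\le X^+(t)-\ell$ at all later times. These two sets overlap when $(c-\eta)\tau=D(t)+C+\ell$. At the corresponding time $t'=t+T_0+\tau$ we get $X^+(t')\ge x_1+(c-\eta)\tau-\ell$. Hence \eqref{e:Xpm} yields
\[
 D(t')\le2\eta\tau+C\le\tfrac12D(t)+C,\qquad D\le2D(t)+C\quad\mbox{on } [t,t'] .
\]

If $t$ is not a contact time for $W^-$, we use \eqref{e:gain} instead. In both cases there is $t'\ge t+1$ with $D(t')\le\max\{D(t),2C\}$ and $D\le2D(t)+C$ on $[t,t']$. By induction $D$ is bounded. So the level set has diameter at most some $D_0$ for large $t$. We increase each $t_0(\eta)$ so that this holds for $t\ge t_0(\eta)$.

{\it Step 2: simultaneous contact.}
Now choose $N\ge2$ with $c(N-1)\ge D_0+2\ell_1$, and let $\eps>0$. We claim that, for all small $\eta$, we have $D(t)\le\eps$ whenever $t$ is a contact time for both profiles.

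Otherwise there are $\eta_n\to0$ and such times $t_n$ with $D(t_n)>\eps$. By Lemma~\ref{lem:contact}, $u(\cdot,t_n+N)$ takes the value $s_0$ within $o(1)$ of both points $X^\pm(t_n)+cN$. So, along a subsequence, $D(t_n)\to d\in[\eps,D_0]$ and $u(x+X^+(t_n),t+t_n)\to v$. For $0<t\le N$ the limit satisfies
\[
 v=U(x-ct)\ \mbox{ if } z_0<x-ct<z_1,\qquad v=U(x-d-ct)\ \mbox{ if } z_0<x-d-ct<z_1 .
\]
Since $U$ is strictly increasing on $(z_0,z_1)$, the two strips are disjoint. Thus $z_0$ and $z_1$ are finite, $z_0+d\ge z_1>0$, and $v(z_0+d+ct,t)=0$ for $1\le t\le N$. Lemma~\ref{lem:spread}(b) and the choice of $N$ give $v(cN,N)\le a_1$. This contradicts $v(cN,N)=s_0$.

{\it Step 3.}
By Step~2 and \eqref{e:gain},
\[
 D(t+2N)\le\max\{D(t)-6N\eta,\ \eps+4N\eta\}\quad\mbox{for } t\ge t_0(\eta).
\]
Hence $D(t)\le\eps+8N\eta$ for all large $t$. We have $W^-(\cdot-X^-)\le u\le W^+(\cdot-X^+)$ and $X^+\le\xi\le X^-$. Since $\eps$ and $\eta$ are arbitrarily small, Lemma~\ref{lem:W}(iv) gives the uniform convergence, and \eqref{e:Xpm} gives \eqref{e:speed}.
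\qed

\subsection{The Solution ahead of the Front}

\begin{lemma}\label{lem:ahead}
There is $C\ge1$ such that, for all large $t$ and all $z\in\RR$,
\[
 u(\xi(t)+z,t)\ge\beta(t/C)-Ct^{-4}-C\ee^{-cz/4}.
\]
\end{lemma}

\proof
Let $w=1-u$ and $h(r)=f(1-r)$. By Theorem~\ref{thm:A} there is $R$ such that, for large $t'\le t$,
\begin{gather*}
 u(x,t)\ge s_2\ \mbox{ for } x\ge\xi(t)+R,\\
 \tfrac34ct\le\xi(t)\le2ct,\qquad \xi(t)-\xi(t')\ge\tfrac c2(t-t')-1 .
\end{gather*}

We first estimate $w$ far ahead, at a large time $s$. We have $u\ge s_2$ on $[3cs,\infty)\times[s/2,s]$. Apply Lemma~\ref{lem:abs} with $b=\min\{\theta(s/(2A)),1-s^{-4}\}$, for which $AT\le s/2$. It gives
\[
 w(x,s)\le1-\theta(s/(2A))+2s^{-4}\quad\mbox{for } x\ge4cs .
\]
Next let $r_1=1-\essinf_{x>s}u_0+s^{-4}$. For large $s$ this number stays below $1-s_0$ by a fixed amount. As in Lemma~\ref{lem:decay}, there is $K$ independent of $s$ such that $r_1+\ee^{s+Kt-x}$ is a strict supersolution for $w$ where it is less than $1$. It lies above $w$ at $t=0$. Hence $w(x,s)\le r_1+\ee^{-s}$ for $x\ge(K+2)s$. Combining the two bounds, we find $C_1\ge4c$ with
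\begin{equation}\label{e:far}
 w(x,s)\le r:=1-\beta(s/(2A))+2s^{-4}\quad\mbox{for } x\ge C_1s .
\end{equation}

Given a large $t$, take $s=ct/(4C_1)$. For $s\le t'\le t$ put
\[
 Y(t')=\xi(t)+R+1-\tfrac c2(t-t'),\qquad B(x,t')=r+\ee^{-c(x-Y(t'))/4}.
\]
Then $B$ is supercaloric and $Y(t')\ge\xi(t')+R$. On $\{B<w\}$ we have $x>Y(t')$, hence $r\le B<w\le1-s_2$, and $h(B)$ has a positive lower bound. So $B$ is a strict supersolution there. Since $Y(s)\ge ct/4=C_1s$, \eqref{e:far} gives $w\le B$ at $t'=s$. Lemma~\ref{lem:comp} gives $w\le B$ at $t'=t$, which is the claim.
\qed

\subsection{Convergence to a Single Travelling Wave}

In this paragraph we assume {\bf (H2)}. We control the middle part of the front by the two statements
\begin{align*}
 \mathsf L(X,t):&\qquad u(X+ct+z,t)\ge\min\{U(z),s_0\}\quad\mbox{for all } z\ge\bar z,\\
 \mathsf U(X,t):&\qquad u(X+ct+z,t)\le\max\{U(z),s_1\}\quad\mbox{for all } z\le0 .
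\end{align*}
The first remains true if $X$ is increased, and implies $\xi(t)-ct\le X$. The second remains true if $X$ is decreased, and implies $\xi(t)-ct\ge X$.

If one of them holds during a short time interval, the tails of $u$ adjust to it. A barrier on the whole line then fits at little cost, and it keeps the control for a much longer time.

\begin{proposition}\label{prop:step}
There are $T_0,C,\kappa>0$ and $b_0<1$ such that the following holds for $t_*\ge T\ge T_0$ and $I=[t_*-T^{3/4},t_*]$.
\begin{itemize}
\item[{\rm (a)}] If\/ $\mathsf L(X,t)$ holds for $t\in I$, then
\[
 \mathsf L\bigl(X+CT\rho(\beta(T/C))+T^{-1/4},\,t\bigr)\quad\mbox{holds for } t_*\le t\le t_*+T .
\]
\item[{\rm (b)}] Let $b\in[b_0,1]$ and $u\le b$ for $t_*-T^{3/4}\le t\le t_*+T$. If\/ $\mathsf U(X,t)$ holds for $t\in I$, then
\[
 \mathsf U\bigl(X+\rho(b)\,[\kappa(t-t_*)-C\ln T]-T^{-1/4},\,t\bigr)\quad\mbox{holds for } t_*\le t\le t_*+T .
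\]
\end{itemize}
\end{proposition}

\proof
Put $\eps=T^{-4}$, $\eta=T^{-1/2}$, $\tau=T^{3/4}$, and $v(z,t)=u(X+ct+z,t)$.

{\it Proof of\/} (a). {\it Step 1: the barrier.}
By Lemma~\ref{lem:ahead} we can take $b=\beta(T/C)-C\eps$ such that $b+2\eps/c<1$ and
\begin{equation}\label{e:b}
 u(x,t)\ge b+2\eps/c\quad\mbox{for } t\ge T/2,\ x\ge\xi(t)+T^{1/4}.
\end{equation}
Note that $b\to1$ as $T\to\infty$. Let $p$ be the trajectory of Lemma~\ref{lem:rho} with speed $\gamma=c+C_1(\rho(b)+\eps)$. By \eqref{e:mis} we can fix $C_1$ so that $p(s_1)\ge P(s_1)+2\eps$. The profile $W$ of $p$ is defined on an interval $[z_W,\ell]$, with $W(z_W)=s_1$ and $W(\ell)=b$. Extend it by
\[
 W(z)=\begin{cases}
 U(\bar z+z-z_W)-2\eps\,\varphi(z-z_W)&\mbox{for } z\le z_W,\\[2pt]
 b+\frac{2\eps}{c}\bigl(1-\ee^{-c(z-\ell)/2}\bigr)&\mbox{for } z\ge\ell .
 \end{cases}
\]
Then $W$ is nondecreasing, is $C^1$ at $\ell$, and has a convex corner at $z_W$. The function $W(x-(\gamma+\eps)t)$ is a strict subsolution where it is positive. On the three pieces this follows from Lemma~\ref{lem:tail}(a), from \eqref{e:N}, and from $f>0$ on $[b,b+2\eps/c]$, respectively.

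Put $\delta=C_2(\eta+\rho(b))\ln T$ and $\lambda=(c-2\eta)/\gamma<1$. If $C_2$ is large, \eqref{e:len} gives
\begin{equation}\label{e:delta}
 \ell\le C\ln T,\qquad(1/\lambda-1)\,\ell\le\delta,\qquad|W^{-1}-U^{-1}|\le\delta\ \mbox{ on } [s_1,s_0].
\end{equation}

{\it Step 2: $v(z,t_*)\ge W(z-\delta)$ for all $z\in\RR$.}
For $z_W+\delta\le z\le0$ this follows from $\mathsf L(X,t_*)$ and \eqref{e:delta}.

For $z\ge0$ we use the stretched profile
\[
 V(z)=W(\lambda z)\ \mbox{ for } 0\le z\le\ell/\lambda,\qquad V(z)=W(z-\ell/\lambda+\ell)\ \mbox{ for } z\ge\ell/\lambda .
\]
On the first piece,
\[
 \NN_{c-\eta}[V]=\lambda\eta\,W'(\lambda z)+(1-\lambda^2)f(V)\ge\lambda\eta\eps .
\]
On the second piece $\NN_{c-\eta}[V]\ge f(V)$, and the corner between them is convex. So we may compare $v$ with $V(z-\eta(t_*-t))$ in the region $z>\eta(t_*-t)$, $t\in I$. On the lateral boundary $v\ge s_0=V(0)$, by $\mathsf L(X,t)$. At $t=t_*-\tau$ the region is $z>T^{1/4}$, and there $v\ge\sup V$ by \eqref{e:b}, because $\xi(t)\le X+ct$. Therefore $v(z,t_*)\ge V(z)\ge W(z-\delta)$ for $z\ge0$.

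For $z\le z_W+\delta$ put $y=z-z_W-\delta$. Since $z_W+\delta\ge\bar z$, we have $v\ge s_1$ at $y=0$ for $t\in I$. Let
\begin{equation}\label{e:q}
 q(t)=\eps+K\exp\bigl(-(t-t_*+\tau)(\ln T)^{-4}\bigr),\qquad K=2\max\Bigl\{1,\ \max U',\ \sup_{t\ge1}\|u_x\|_\infty\Bigr\}.
\end{equation}
By the choice of $K$, we have $v\ge U(\bar z+y)-q(t)\varphi(y)$ for $y\le0$ at $t=t_*-\tau$. Lemmas~\ref{lem:tail}(a) and~\ref{lem:comp} preserve this inequality up to $t=t_*$. Since $q(t_*)\le2\eps$, Step~2 is complete.

{\it Step 3.}
Lemma~\ref{lem:comp} on the whole line now gives
\[
 v(z,t)\ge W\bigl(z-\delta-(\gamma+\eps-c)(t-t_*)\bigr)\quad\mbox{for } t\ge t_* .
\]
By \eqref{e:delta}, $\mathsf L(X+2\delta+(\gamma+\eps-c)T,t)$ holds for $t_*\le t\le t_*+T$. By \eqref{e:holder}, $\rho(b)\le\rho(\beta(T/C))+CT^{-2}$. This proves (a) for large $T$.

{\it Proof of\/} (b). {\it Step 1.}
Let $p$ be the trajectory of Lemma~\ref{lem:rho} for the given $b$, with speed $\gamma=c+\kappa_1\rho(b)-C_3\eps$. Put $q_0=2\eps+(\gamma-c)^+/\kappa_0$. By \eqref{e:mis} we can fix $\kappa_1$ small and $C_3$ large so that
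\[
 p(s_1)\le P(s_1)-q_0 .
\]
Extend the profile $W$ of $p$ from $[z_W,\ell]$ by $W=b$ for $z\ge\ell$, and by
\[
 W(z)=\min\{s_1,\ U(\bar z+z-z_W)+q_0\,\varphi(z-z_W)\}\quad\mbox{for } z\le z_W .
\]
The corner at $z_W$ is concave. By Lemma~\ref{lem:tail}(b) and \eqref{e:N}, $W(x-(\gamma-\eps)t)$ is a strict supersolution where it is less than $b$. This suffices for comparison, since $u\le b$.

Define $\delta$ as before and put $\lambda=\max\{1,(c+2\eta)/\gamma\}$. Then \eqref{e:delta} holds with $\lambda-1$ in place of $1/\lambda-1$.

{\it Step 2: $v(z,t_*)\le W(z+\delta)$ for all $z\in\RR$.}
For $z_W-\delta\le z\le0$ this follows from $\mathsf U(X,t_*)$.

For $z\ge0$ let $V(z)=W(\lambda z)$. Where $V<b$,
\[
 \NN_{c+\eta}[V]=\lambda(c+\eta-\lambda\gamma)\,W'(\lambda z)-(\lambda^2-1)f(V)\le-\eta\eps .
\]
Compare $v$ with $V(z+\eta(t_*-t))$ in the region $z>-\eta(t_*-t)$, $t\in I$. On the lateral boundary $v\le s_0=V(0)$. At $t=t_*-\tau$ we have $v\le s_0$ for $z\le0$, while the barrier equals $b$ for $z\ge0$ because $\eta\tau=T^{1/4}\ge\ell$. Hence $v(z,t_*)\le V(z)\le W(z+\delta)$ for $z\ge0$.

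For $y=z-z_W+\delta\le0$ we have $v\le s_1$ throughout $I$, because $z_W-\delta\le\bar z$. Compare $v$ there with $\min\{s_1,U(\bar z+y)+q(t)\varphi(y)\}$, where $q$ is given by \eqref{e:q}. This barrier equals $s_1$ at $t=t_*-\tau$ and at $y=0$. Since $q(t_*)\le q_0$, Step~2 is complete.

{\it Step 3.}
Comparison on the whole line and \eqref{e:delta} give $\mathsf U(X-2\delta+(\gamma-\eps-c)(t-t_*),t)$ for $t_*\le t\le t_*+T$. This implies (b) for large $T$.
\qed

{\it Proof of Theorem~\ref{thm:B}.}
Fix a large integer $k$ and $\eps'>0$. Let $t_k\ge2^k$ and $Z=\xi(t_k)-ct_k$. If $t_k$ is large enough, Theorem~\ref{thm:A} shows that $\mathsf L(Z+\eps',t)$ and $\mathsf U(Z-\eps',t)$ hold for $t\in[t_k-2^{3k/4},t_k]$. Put $t_{n+1}=t_n+2^n$ for $n\ge k$. We apply Proposition~\ref{prop:step} successively with $t_*=t_n$ and $T=2^n$. This is possible because $t_n\ge2^n$, and the interval $I$ of step $n+1$ lies in the second half of $[t_n,t_{n+1}]$.

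(a) Part (b) of the proposition, with $b=1$, gives
\[
 \xi(t)-ct\ge\xi(t_k)-ct_k-\eps'-\sum_{n\ge k}2^{-n/4}\quad\mbox{for all } t\ge t_k .
\]
This holds for every large $t_k$, and $k$ and $\eps'$ are arbitrary. So the drift is bounded below, and its lower and upper limits agree.

(b) Fix $k$ and $t_k$. For $t\in[t_n,t_{n+1}]$, part (a) of the proposition gives
\[
 \xi(t)-ct\le C+C\sum_{j=k}^n2^j\rho(\beta(2^j/C))\le C+C\int_0^t\rho(\beta(s))\dd s,
\]
because $\rho\circ\beta$ is nonincreasing and $2^n\le t$.

(c) Choose $t'$ with $\esssup u_0\le\theta(t')<1$. The function $\theta(2t+t')$ is a strict supersolution on compact time intervals on which it is less than $1$. Hence $u(x,t)\le\theta(2t+t')$ for all $t$. So at step $n$ we may take $b=b_n=\theta(C2^n)$, with $C$ independent of $n$. On the second half of $[t_n,t_{n+1}]$, the number $X$ has then increased by at least $\kappa2^{n-2}\rho(b_n)-2^{-n/4}$. The numbers $\rho(b_n)$ are nonincreasing, so the temporary loss $Cn\rho(b_n)$ in step $n$ is at most half the gain $\kappa 2^{n-3}\rho(b_{n-1})$ of the preceding step. For $t\in[t_n,t_{n+1}]$ and $n>k$ we conclude that
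\[
 \xi(t)-ct\ge\kappa\sum_{j=k}^{n-1}2^j\rho(\theta(C2^j))-C\ge\kappa\int_0^t\rho(\theta(s))\dd s-C .
\]

Finally, the integral in \eqref{e:crit} equals $\int_0^\infty\rho(\theta(t))\dd t$, and $\rho(\beta)\le\rho(\theta)$. If it is finite, (a), (b), and Theorem~\ref{thm:A} give \eqref{e:conv} with $\zeta=-\lim(\xi(t)-ct)$. If it is infinite, (c) shows that \eqref{e:conv} fails for all front-like data with $\esssup u_0<1$.
\qed

\subsection{Sharpness of Hypothesis (H2)}

We let $f$ almost vanish at a sequence of levels tending to $0$. The wave crosses these levels with a positive slope, whereas a spatially constant solution stays near each of them for a very long time.

\medskip
{\it Proof of Theorem~\ref{thm:C}.}
Let $f_0(s)=s(1-s)(s-s_0)$ with $1/2<s_0<1$. Denote its wave speed by $c_0$ and its wave trajectory by $P_0$. Choose $\gamma_0$ and $L$ with $c_0<\gamma_0<2\sqrt L$ and $L<\Lambda c_0^2$. For a small $a>0$ put $a_k=2^{-k}a$. Given numbers $0<\eps_k<La_k/4$, define
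\[
 f(s)=-\max\{L|s-a_k|,\,\eps_k\}\quad\mbox{for } \tfrac34a_k\le s\le\tfrac32a_k,\quad k\ge1 .
\]
Let $f(0)=0$, let $f=f_0$ on $[a,1]$, and let $f$ be affine on $[3a/4,a]$. Then $f$ is Lipschitz, with constant $L$ on $[0,3a/4]$. It satisfies {\bf (H1)} if $a$ is small, and \eqref{e:crit} holds because $f'(1)<0$.

{\it Step 1: the speed.}
On $[a,1]$ both $P$ and $P_0$ are trajectories for $f_0$. Formula \eqref{e:duh}, used with $s_*=a$ and $s_*=1$, gives
\[
 |c-c_0|\int_a^1\omega\dd s\le|P(a)-P_0(a)| .
\]
From $(P^2)'\le-2f$ we get $P(a)^2\le2\int_0^a|f|$, and $P(s)^2\ge2\int_s^1f_0$ on $[s_0,1]$. The second inequality bounds $\int_a^1\omega$ from below. So $c\to c_0$ as $a\to0$, uniformly with respect to the sequence $(\eps_j)$. Fix $a$ so small that always $c<\gamma_0$ and $L<\Lambda c^2$.

{\it Step 2: $P\ge\pi_k$ on $[a_k,s_0]$, with $\pi_k>0$ independent of $(\eps_j)$.}
Let $h_*$ be the function $-f$ on $[0,s_0]$ obtained by setting all $\eps_j=0$. Let $y_k$ solve
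\[
 y'=2h_*-2\gamma_0\sqrt{y^+},\qquad y(\tfrac34a_k)=0 .
\]
The right-hand side is nonincreasing in $y$, so forward comparison holds. It gives $P^2\ge y_k\ge0$, and $y_k\ge y_j$ for $j\le k$, wherever these functions are defined.

On $[\frac34a_j,a_j]$ the function $\sqrt{y_j}$ is the phase curve of
\[
 v''+\gamma_0v'+Lv=0,\qquad v(0)=a_j/4,\quad v'(0)=0,
\]
in the variable $s=a_j-v$. Since $\gamma_0^2<4L$, the function $v$ reaches $0$ with nonzero slope. Thus $y_k(a_j)\ge y_j(a_j)>0$ for $1\le j\le k$. Also, $y_k$ cannot vanish at an interior point where $h_*>0$. Hence $y_k>0$ on $[a_k,s_0)$. Near $s_0$ we use the lower bound for $P(s_0)$ from Step~1 and the uniform bound for $(P^2)'$.

{\it Step 3: a slow subsolution.}
Let $p$ be the trajectory with speed $c-2\delta_k$ and $p(b)=\nu$, where $s_0<b<1$, $P(b)\le\delta_k$, and $\nu\le\delta_k$. By \eqref{e:contr} on $[s_0,b]$, and by Gronwall's inequality for \eqref{e:diff} on $[a_k,s_0]$, we can fix $\delta_k\in(0,1)$, independent of $(\eps_j)$, such that $p\ge\pi_k/2$ on $[a_k,s_0]$.

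Take $\nu$ small and cap the profile of $p$ at its upper end, as in Lemma~\ref{lem:W}. Translate it so that it takes the value $a_k$ at $0$, and continue it by $a_k$ to the left. The resulting function $W<1$ takes the value $s_0$ at a point not exceeding $2/\pi_k$. Moreover, $W(x-(c-\delta_k)t)$ is a strict subsolution where it exceeds $a_k$.

{\it Step 4: choice of $\eps_k$.}
Let $u_0=a$ for $x<0$ and $u_0=1$ for $x\ge0$. Since $f$ is Lipschitz, comparison with the spatially constant solution starting from $a$ gives $u\ge a_k$ up to the time
\[
 T_k=\int_{a_k}^a\frac{\mathrm{d}s}{|f(s)|}\ge\int_{a_k}^{3a_k/2}\frac{\mathrm{d}s}{\max\{L(s-a_k),\eps_k\}} .
\]
The last integral tends to infinity as $\eps_k\to0$. Choose each $\eps_k$ so small that $\delta_kT_k\ge k+2/\pi_k$. Lemma~\ref{lem:comp} gives $u(x,t)\ge W(x-(c-\delta_k)t)$ for $t\le T_k$. Therefore $T_k\to\infty$ and
\[
 \xi(T_k)-cT_k\le2/\pi_k-\delta_kT_k\le-k .
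\]
This completes the proof.
\qed

\makeatletter\renewcommand{\@biblabel}[1]{\hfill#1.}\makeatother
\end{document}
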